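\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Canonical Systems and the Regular Solutions\\
of the KdV Hierarchy with Self-Consistent Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Darboux transformation which adds a self-consistent source at an
arbitrary real value of the spectral parameter, even inside the spectrum, and
never creates a singularity. It is built from the canonical system that de
Branges' theorem assigns to a Weyl function of the initial potential. For every
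equation of the KdV hierarchy with $N$ sources $\pm|\phi_j|^2$, it gives all real
solutions that are nonsingular on the whole line and have a uniformly semibounded
Schr\"odinger operator. Those with a given initial value correspond bijectively
to $N$ nondecreasing functions of time, and they exist as long as the solution
without sources does. No decay or periodicity is assumed, and no boundary
condition is imposed on the sources. Consequences for soliton, positon and
complexiton solutions are derived.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} 35Q53; 37K10; 37K35; 34B20

\section{Introduction}

Soliton equations with self-consistent sources model the interaction of a long
wave with packets of short waves. The basic example is the KdV equation with
self-consistent sources (KdVES), in which the sources solve the Schr\"odinger
equation whose potential is the long wave.

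The KdVES has been integrated by inverse spectral methods for decaying data
\cite{Mel88,Mel90,LL90,LZM01} and for periodic data \cite{KY10,GT08}. In these
works the type of each source is prescribed: it is a bound state, a Bloch
function, or a solution with given asymptotics. Sources can create and annihilate
solitons in finite time \cite{Mel90,GT08}.

Darboux transformations need no such prescription. Binary transformations with an
arbitrary function of time were found in \cite{ZMS01,ZSX03}. Lin, Yao and Zeng
\cite{LYZ06} gave two Wronskian transformations which raise the number of sources
by one, and obtained soliton, rational, positon and negaton solutions.
Complexitons were constructed in \cite{Ma05}. The most general scheme known to us
is the deformed vectorial binary transformation of Chvartatskyi, Dimakis and
M\"uller-Hoissen \cite{CDM16}. All these transformations divide by a determinant
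which may vanish. Indeed, the real rational, positon and negaton solutions of
\cite{LYZ06} all have poles on the real line. These papers do not decide which
sources can be added without creating poles, or how to obtain all nonsingular
solutions. We answer both questions for potentials with a semibounded
Schr\"odinger operator.

The main idea is that near a source eigenvalue $\lambda_j$ the time part of the
Lax pair is equivalent to a canonical system with spectral parameter
$1/(\lambda_j-\lambda)$. Absence of poles forces the Weyl function of this system
to be a Weyl function of the initial potential. De Branges' theorem then
determines the system up to a change of time. So regularity alone fixes the shape
of each source, and only its strength remains free.

Several of our tools come from the theory without sources. Dressing by a Riemann
problem is due to Zakharov and Shabat \cite{ZS79}. The evolution of Weyl
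functions by the Lax pair is known under conditions at infinity
\cite{EGT09,Sakh12}. Remling \cite{Rem19} studied the action of entire matrices
on pairs of Weyl functions and on the spectral matrix. KdV flows for nondecaying
data were constructed from Weyl functions in \cite{Kot23,KKZ26}. Rybkin obtained
bounded positons and a continuous binary Darboux transformation within
scattering theory \cite{Ryb21,Ryb22}.

Section 2 defines the equations and their regular solutions. Section 3 treats the
Lax pair, the Weyl functions and the canonical systems. Section 4 contains the
Darboux transformation (Proposition~\ref{P:DT}), the classification
(Theorem~\ref{T:main}) and the applications. Section 5 is a summary.

\section{The KdV hierarchy with sources and its regular solutions}

We start from the Schr\"odinger equation
\begin{gather}\label{schro}
\psi_{xx}+(\lambda+u)\psi=0,\qquad \lambda=k^2 .
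\end{gather}
The Riccati equation $w_x+w^2+k^2+u=0$ has unique formal solutions with leading
terms $\pm ik$,
\begin{gather}\label{wpm}
w_\pm=\pm ik\pm\frac{iu}{2k}-\frac{u_x}{4k^2}+\cdots,\qquad w_-(k)=w_+(-k).
\end{gather}
Fix $n\ge0$. The series $8ik^{2n+1}/(w_+-w_-)$ is even in $k$ and is annihilated
by $\frac12\partial_x^3+2(\lambda+u)\partial_x+u_x$. Let $B^{(n)}$ be its
polynomial part in $\lambda$. Then
\[
\mathcal K_n[u]=\tfrac12B^{(n)}_{xxx}+2(\lambda+u)B^{(n)}_x+u_xB^{(n)}
\]
does not depend on $\lambda$, and is the $n$-th KdV flow. In particular
$\mathcal K_0=4u_x$, $B^{(1)}=4\lambda-2u$ and $\mathcal K_1=-(6uu_x+u_{xxx})$.

Fix distinct real numbers $\lambda_1,\dots,\lambda_N$ and signs
$\varepsilon_j=\pm1$. We study the system
\begin{subequations}\label{sys}
\begin{gather}
u_t=\mathcal K_n[u]-2\partial_x\sum_{j=1}^N\varepsilon_j|\phi_j|^2,\label{sysa}\\
\phi_{j,xx}+(\lambda_j+u)\phi_j=0,\qquad j=1,\dots,N,\label{sysb}
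\end{gather}
\end{subequations}
with real $u$ and complex $\phi_j$, and call it the KdVES for every $n$. The
sources $\phi_j^2$ of \cite{LYZ06}, with $\phi_j$ real or purely imaginary, are
the case of real $\phi_j$ in \eqref{sys}. Put
\[
\Phi_j=(\phi_j,\phi_{j,x})^\top,\qquad H_j=\re(\Phi_j\Phi_j^*)\ge0 .
\]
The entries of $H_j$ are $\rho$, $\frac12\rho_x$ and
$\frac12\rho_{xx}+(\lambda_j+u)\rho$, where $\rho=|\phi_j|^2$. We identify two
solutions if they have the same $u$ and, for almost every $t$, the same
$|\phi_j|^2$.

We call $(u,\phi_1,\dots,\phi_N)$ a \emph{regular solution} on $\R\times[0,T]$ if
\begin{itemize}
\item[(i)] $u$ is real, and $u$ and all its $x$-derivatives are continuous on
$\R\times[0,T]$;
\item[(ii)] $\Phi_j(0,\cdot)\in L^2(0,T)$, equation \eqref{sysb} holds, and
\eqref{sysa} holds after integration in $t$;
\item[(iii)] there is a constant $c$ such that
$L(t)=-\partial_x^2-u(\cdot,t)\ge c$ on $C_0^\infty(\R)$ for all $t\in[0,T]$.
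\end{itemize}
Every smooth solution with $u$ real and bounded above is regular. Identities
that contain a $t$-derivative are understood for almost every $t$.

\section{The Lax pair, the Weyl functions and the canonical systems}

A matrix function is called \emph{real} if
$F(\bar\lambda)=\overline{F(\lambda)}$ entrywise. A real symmetric $F$ is
\emph{Herglotz} if it is holomorphic off $\R$ and $\im F\ge0$ for
$\im\lambda>0$. Equivalently,
\begin{gather}\label{herg}
F(\lambda)=F_0+\int_{\R\cup\{\infty\}}\frac{1+s\lambda}{s-\lambda}\,d\nu(s)
\end{gather}
with a real constant $F_0$ and a finite measure $\nu\ge0$.

\subsection{The Lax pair}

Let
\[
U=\begin{pmatrix}0&1\\-\lambda-u&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Comparing entries shows that a traceless matrix $V$ with $V_{12}=B$ satisfies
$U_t-V_x+[U,V]=0$ if and only if
\begin{gather}\label{V}
V=\begin{pmatrix}-\frac12B_x&B\\-\frac12B_{xx}-(\lambda+u)B&\frac12B_x\end{pmatrix},
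\qquad u_t=\tfrac12B_{xxx}+2(\lambda+u)B_x+u_xB .
\end{gather}
As in \cite{LZM01,LYZ06}, take
\begin{gather}\label{B}
B=B^{(n)}-\sum_{j=1}^N\frac{\varepsilon_j|\phi_j|^2}{\lambda-\lambda_j}.
\end{gather}
Under \eqref{sysb}, the last equation in \eqref{V} is \eqref{sysa}. The residue of
$V$ at $\lambda_j$ is $\varepsilon_jH_jJ$. We shall often use
\begin{gather}\label{conj}
P(HJ)P^{-1}=(PHP^\top)J\qquad\text{for }\det P=1 .
\end{gather}
The \emph{wave matrix} $\Psi(x,t,\lambda)$ of a regular solution is defined by
\[
\Psi_x=U\Psi,\qquad \Psi_t=V\Psi,\qquad \Psi(0,0,\lambda)=I .
\]
It is real, has determinant one, and is holomorphic for $\lambda\ne\lambda_j$.
The matrices $\Psi(x,0)$ and $\Psi(x,t)\Psi(0,t)^{-1}$ are entire in $\lambda$.

Put $\cR(w)=V_{21}-2V_{11}w-V_{12}w^2$. If $w_x+w^2+\lambda+u=0$, then \eqref{V}
gives
\begin{gather}\label{defect}
(\partial_x+2w)\big(w_t-\cR(w)\big)=0 .
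\end{gather}
The operators $\partial_x+2w_\pm$ are injective on formal series, so
$w_{\pm,t}=\cR(w_\pm)$. This can be written as
\begin{gather}\label{formal}
(\partial_t-V)\binom{1}{w_\pm}=-\gamma_\pm\binom{1}{w_\pm},\qquad
\gamma_\pm=V_{11}+V_{12}w_\pm=\pm4ik^{2n+1}+O(k^{-1}).
\end{gather}
The last estimate holds because
$\gamma_+-\gamma_-=B(w_+-w_-)=8ik^{2n+1}+O(k^{-1})$ and
$\gamma_++\gamma_-=-(\gamma_+-\gamma_-)_x/(w_+-w_-)$.

\subsection{The Weyl functions}

We recall some classical facts \cite{Har48,Tes14,CG01}. By (iii), $L(t)$ is in
the limit point case at $\pm\infty$. For $\lambda\notin[c,\infty)$, equation
\eqref{schro} has solutions $\psi_\pm$ that are square integrable near
$\pm\infty$. They are unique up to factors and linearly independent. The Weyl
functions $m_\pm(x,t,\lambda)=\psi_{\pm,x}/\psi_\pm$ are holomorphic off
$[c,\infty)$ and continuous in $t$, and $\pm m_\pm$ are Herglotz.

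Let $k\to\infty$ along a ray in $0<\arg k<\pi/2$. The Weyl disc of an interval of
length $\ell$ has diameter $O(|k|e^{-2\ell\im k})$, and $m_\pm$ have the
asymptotic expansions $w_\pm$ to all orders. For fixed $x$ these estimates are
uniform in $t$. Indeed, the disc depends only on the potential on the interval,
so $u$ may be multiplied by a fixed cutoff function. The relation
$m_\pm\sim\pm ik$ also holds as $\lambda\to-\infty$, with $\im k>0$.

For independent vectors $y$, $y'$ put
\[
M[y,y']=\frac{y\,y'^\top+y'y^\top}{2\det(y,y')} .
\]
This matrix depends only on the directions of $y$ and $y'$, and
$M[Py,Py']=PM[y,y']P^\top$ when $\det P=1$. The \emph{Weyl matrix} is
$M(x,t,\lambda)=M[(1,m_+)^\top,(1,m_-)^\top]$. We write $m^0_\pm$ and $M_0$ for
the values at $x=t=0$. They depend only on $u_0=u(\cdot,0)$.

\begin{lemma}\label{L:sign}
Let $\alpha\ne\beta$. Then $\im M[(1,\alpha)^\top,(1,\beta)^\top]\ge0$ if and only
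if $\im\alpha\ge0\ge\im\beta$. In particular, the Weyl matrix is Herglotz.
\end{lemma}

\begin{proof}
For $\xi=(p,-1)^\top$ with real $p\neq\alpha,\beta$, we have
$-1/(\xi^\top M\xi)=(p-\alpha)^{-1}-(p-\beta)^{-1}$. So $\im M\ge0$ means that
$\im\alpha/|p-\alpha|^2\ge\im\beta/|p-\beta|^2$ for all such $p$. This holds if
$\im\alpha\ge0\ge\im\beta$. If it holds and $\im\alpha<0$ or $\im\beta>0$, then
$\alpha$ and $\beta$ lie in the same open half-plane. Both sides then have the
same integral over $p$, so they coincide. This gives $\alpha=\beta$, which is
excluded.
\end{proof}

The next result needs no control of $V$ for large $x$. Its proof uses
exponential closeness of Weyl functions, as in the local Borg--Marchenko theorem
\cite{Sim99}.

\begin{proposition}\label{P:weyl}
For every regular solution, $m_{\pm,t}=\cR(m_\pm)$. Consequently
$\Psi\,(1,m_\pm^0)^\top$ is proportional to $(1,m_\pm)^\top$, and
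\begin{gather}\label{Mevol}
M(x,t,\lambda)=\Psi(x,t,\lambda)M_0(\lambda)\Psi(x,t,\lambda)^\top .
\end{gather}
\end{proposition}

\begin{proof}
We treat $m_+$ at $x=0$; the other cases are the same. Fix $t$ and put
\[
E(\lambda)=m_+(0,t,\lambda)-m_+(0,0,\lambda)
-\int_0^t\cR(m_+)(0,t',\lambda)\,dt' .
\]
Choose $\kappa>0$ with $\kappa^2>1+|c|+\sum_j|\lambda_j|$. If $\im k\ge\kappa$,
then $k^2$ is at distance at least $1$ from $[c,\infty)$ and from each
$\lambda_j$. The value $m_+(0,t',i)$ is bounded in $t'$, so \eqref{herg} bounds
$m_+$ by a power of $|k|$ in this half-plane, uniformly in $t'$. Hence $E(k^2)$ is
holomorphic there, and $|E(k^2)|\le A|k|^p$ for some constant $A$ and integer $p$.

For $\ell>0$, let $\theta$ solve \eqref{schro} with $\theta(\ell)=0$,
$\theta_x(\ell)=1$, and put $m_\ell=\theta_x/\theta$. By \eqref{defect}, the
quantity $\theta^2\big(m_{\ell,t}-\cR(m_\ell)\big)$ does not depend on $x$. Its
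limit at $x=\ell$ is $B(\ell,t,\lambda)$. So at $x=0$,
\[
m_{\ell,t}-\cR(m_\ell)=B(\ell,t,\lambda)/\theta(0,t,\lambda)^2 .
\]
On the ray $\arg k=\pi/4$ we have $|\theta(0)|\sim e^{\ell\im k}/(2|k|)$. Also
$m_\ell-m_+=O(|k|e^{-2\ell\im k})$, since both lie in the Weyl disc of
$[0,\ell]$. These estimates are uniform in time. Therefore
$E(k^2)=O(e^{-\ell\im k})$ on the ray.

The function $k^{-p}E(k^2)e^{-i\ell k}$ has exponential type in $\im k\ge\kappa$.
It is bounded on the ray, and bounded by $Ae^{\ell\kappa}$ on the boundary line.
The Phragm\'en--Lindel\"of theorem in the two sectors cut out by the ray shows
that it is bounded in the half-plane, and hence bounded by $Ae^{\ell\kappa}$.
Letting $\ell\to\infty$ gives $E=0$.

It follows that $\exp\big(\int_0^t(V_{11}+V_{12}m_\pm)\,dt'\big)(1,m_\pm)^\top$
solves $y_t=Vy$. This gives the remaining assertions.
\end{proof}

\subsection{The canonical systems}

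For $y\in\mathbb C^2$ put $[y]=\im(y_2\bar y_1)$. A \emph{Hamiltonian} is a
measurable real symmetric matrix function $\cH(s)\ge0$ with $\tr\cH=1$. For a
solution of the canonical system $y_s=-z\cH Jy$ we have
\begin{gather}\label{mono}
\partial_s[y]=-\im z\,(Jy)^*\cH(Jy).
\end{gather}
We use de Branges' theorem \cite{dB68}, \cite[Chapter 5]{Rem18} in the following
form.

\medskip\noindent
\emph{Let $q(z)$ be a scalar Herglotz function or the constant $\infty$. There is
a Hamiltonian on $(0,\infty)$, unique almost everywhere, such that the solution
with $y_2(0)/y_1(0)=q(z)$ satisfies $[y(s)]\ge0$ for all $s\ge0$ and $\im z>0$.}
\medskip

The variable $z=1/(\lambda_j-\lambda)$ maps the upper half-plane onto itself. If
$\varepsilon_j=1$, let $\cH_j$ be the Hamiltonian of $m_+^0$ as a function of $z$.
If $\varepsilon_j=-1$, let $\cH_j$ be the Hamiltonian of $-m_-^0$, conjugated by
$\operatorname{diag}(1,-1)$. Define $S_j(s,\lambda)$ for $s\ge0$ by
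\begin{gather}\label{chain}
\partial_sS_j=\frac{\varepsilon_j\cH_j(s)J}{\lambda-\lambda_j}\,S_j,\qquad
S_j(0,\lambda)=I .
\end{gather}
This matrix is real, has determinant one, and is holomorphic on the Riemann
sphere except at $\lambda_j$. It depends only on $u_0$, $\lambda_j$ and
$\varepsilon_j$. Put $h_j=\cH_j^{1/2}(1,i)^\top$, so that $\re(h_jh_j^*)=\cH_j$.

\begin{lemma}\label{L:chain}
{\rm(a)} The matrix $S_j(s)M_0S_j(s)^\top$ is Herglotz for every $s\ge0$.

{\rm(b)} Let $\hat S_t=\varepsilon_j(\lambda-\lambda_j)^{-1}\hat H(t)J\hat S$ on
$[0,T]$ and $\hat S(0)=I$, where $\hat H\ge0$ is real and integrable. If
$\hat S(T)M_0\hat S(T)^\top$ is Herglotz, then $\hat S(t)=S_j(C(t))$ with
$C(t)=\int_0^t\tr\hat H$.
\end{lemma}

\begin{proof}
Conjugation by $\operatorname{diag}(1,-1)$ reduces the case $\varepsilon_j=-1$ to
the case $\varepsilon_j=1$, which we now assume. Let $S$ solve \eqref{chain} with
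an arbitrary Hamiltonian, and put $y_\pm=S\,(1,m_\pm^0)^\top$. The first
components of $y_\pm$ tend to $1$ as $\lambda\to i\infty$, so their zeros are
isolated. By \eqref{mono}, $[y_-]\le0$ for $\im\lambda>0$. By
Lemma~\ref{L:sign}, the matrix $SM_0S^\top=M[y_+,y_-]$ is therefore Herglotz if
and only if $[y_+]\ge0$ for $\im\lambda>0$. This proves (a).

In (b), the matrix $\int_0^t\hat H$ is a nondecreasing Lipschitz function of its
trace $C(t)$. The derivative of this function is a Hamiltonian $\cH$ on
$(0,\ell)$, where $\ell=C(T)$, and $\hat S(t)=S(C(t))$ for the corresponding $S$.
By assumption $[y_+(\ell)]\ge0$, so the ratio of the components of $y_+(\ell)$ is
a Herglotz function. Continue $\cH$ beyond $\ell$ by the Hamiltonian of this
function. Then $[y_+(s)]\ge0$ for $s\ge\ell$ by construction, and for $s\le\ell$
by \eqref{mono}. Uniqueness in de Branges' theorem gives $\cH=\cH_j$.
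\end{proof}

\section{The Darboux transformation and the regular solutions of the KdVES}

\subsection{The Darboux matrix}

We call a real symmetric matrix function \emph{positive at}
$p\in\R\cup\{\infty\}$ if, near $p$, it is the sum of a Herglotz matrix and a
function holomorphic at $p$.

\begin{lemma}\label{L:local}
{\rm(a)} Let $F$ be positive at $p$. If $R$ is a real matrix or row that is
holomorphic at $p$, then $RFR^\top$ is positive at $p$.

{\rm(b)} If $F$ is holomorphic off $\R$ and positive at every point of
$\R\cup\{\infty\}$, then $F$ is Herglotz.
\end{lemma}

\begin{proof}
(a) The change $\lambda\mapsto-1/\lambda$ allows us to take $p$ finite. Up to a
function holomorphic at $p$, we have $F=\int d\mu(s)/(s-\lambda)$, where
$\mu\ge0$ is supported in a small interval about $p$. Since $R(\lambda)-R(s)$ is
divisible by $s-\lambda$, the function $RFR^\top$ differs from
$\int R(s)\,d\mu(s)R(s)^\top/(s-\lambda)$ by a function holomorphic at $p$.

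(b) By Stieltjes inversion, the measures in \eqref{herg} of the local Herglotz
parts agree on overlapping neighbourhoods. They define one finite measure
$\nu\ge0$ on the compact set $\R\cup\{\infty\}$. Subtract the corresponding
integral from $F$. The result is real and holomorphic on the sphere, so it is a
real constant.
\end{proof}

The following lemma is the reason why no singularities appear.

\begin{lemma}\label{L:fact}
Let $M$ be the Weyl matrix of a regular solution at some point $(x,t)$, and let
$\Sigma\subset\R$ be finite. Let $R$ be real and holomorphic in punctured discs
about the points of $\Sigma$, with $\det R=1$. Suppose that $RMR^\top$ is positive
at each point of $\Sigma$. Then there is a unique matrix $D$, holomorphic on the
sphere outside $\Sigma$, such that $D(\infty)=I$ and $DR^{-1}$ is holomorphic at
$\Sigma$. It is real, $\det D=1$, and $DMD^\top$ is Herglotz. Moreover, $D$ and
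$DR^{-1}$ depend analytically on the restriction of $R$ to small circles about
$\Sigma$.
\end{lemma}

\begin{proof}
Consider the rows $y$ that are holomorphic on the sphere outside $\Sigma$ and for
which $yR^{-1}$ is holomorphic at $\Sigma$. They are the sections of a bundle of
rank two and degree zero. By the Birkhoff--Grothendieck theorem, this bundle is
$\mathcal O(d)\oplus\mathcal O(-d)$ with $d\ge0$.

Suppose $d>0$. Then some nonzero section $y$ vanishes at $\infty$. The row
$\overline{y(\bar\lambda)}$ is also such a section, so we may take $y$ real. Put
$g=yMy^\top$. Near $\Sigma$ we have $g=(yR^{-1})(RMR^\top)(yR^{-1})^\top$. By
Lemma~\ref{L:local}, $g$ is positive everywhere and hence Herglotz. As
$\eta\to+\infty$ we have $y(i\eta)=O(\eta^{-1})$ and $M(i\eta)=O(\eta^{1/2})$, so
$g(i\eta)=O(\eta^{-3/2})$. If $g$ were nonzero, the Herglotz function $-1/g$ would
grow faster than $\eta$, contrary to \eqref{herg}. Thus
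\[
0=g=\frac{(y_1+y_2m_+)(y_1+y_2m_-)}{m_--m_+}.
\]
So one of $m_\pm$ equals $-y_1/y_2$ and is meromorphic at $\infty$. This
contradicts $m_\pm\sim\pm i\sqrt\lambda$.

Hence $d=0$, and evaluation at $\infty$ is an isomorphism from the sections onto
$\mathbb C^2$. This gives existence and uniqueness of $D$, and uniqueness gives
reality. The function $\det D$ is holomorphic on the sphere, so it equals $1$.
Lemma~\ref{L:local} applies to $DMD^\top$ exactly as it did to $g$.

Finally, let $\Pi$ be the Cauchy projection, in $L^2$ of the circles, onto the
functions that are holomorphic outside them and vanish at $\infty$. Then $D$ is
determined by the linear equation
\[
\Pi\big((D-I)R^{-1}\big)=-\Pi\big(R^{-1}\big).
\]
The Toeplitz operator on the left is Fredholm of index zero, since $\det R=1$
\cite{CG81}. Its kernel consists of sections vanishing at $\infty$, so it is
invertible. It is linear and bounded as a function of $R^{-1}$ in the supremum
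norm. This gives the analytic dependence.
\end{proof}

\subsection{The Darboux transformation for the KdVES}

Let $\mathcal C$ be the set of nondecreasing absolutely continuous functions $C$
on $[0,T]$ with $C(0)=0$.

\begin{proposition}\label{P:DT}
Let $u,\phi_1,\dots,\phi_N$ be a regular solution with wave matrix $\Psi$. Let
$\cI\subset\{1,\dots,N\}$, and let $C_j\in\mathcal C$ for $j\in\cI$. For every
$(x,t)\in\R\times[0,T]$ there is a unique matrix $D(x,t,\lambda)$, holomorphic on
the sphere except at the $\lambda_j$ with $j\in\cI$, such that $D(\infty)=I$ and
\begin{gather}\label{RP}
G_j=D\,\Psi\,S_j(C_j(t))^{-1}\quad\text{is holomorphic at }\lambda_j,\qquad
j\in\cI .
\end{gather}
Put $b=\lim_{\lambda\to\infty}\lambda D_{12}$ and
$K=\left(\begin{smallmatrix}1&0\\-b&1\end{smallmatrix}\right)$. Then
\begin{gather}\label{DT}
\widetilde u=u+2b_x,\qquad
\widetilde\Phi_j=\begin{cases}
\sqrt{C_{j,t}}\;KG_j(\lambda_j)\,h_j(C_j(t)),& j\in\cI,\\
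KD(\lambda_j)\,\Phi_j,& j\notin\cI,\end{cases}
\end{gather}
is a regular solution with the same initial value $u_0$. Its wave matrix is
$\widetilde\Psi=KD\Psi$.
\end{proposition}

\begin{proof}
\emph{Existence of $D$.} Near $\lambda_j$, $j\in\cI$, put
$R=S_j(C_j(t))\Psi(x,t)^{-1}$. By \eqref{Mevol}, $RM(x,t)R^\top=S_jM_0S_j^\top$,
which is Herglotz by Lemma~\ref{L:chain}(a). So Lemma~\ref{L:fact} gives $D$ at
every $(x,t)$. By the analytic dependence, $D$ and $G_j$ are smooth in $x$. They
and their $x$-derivatives are continuous in $(x,t)$ and absolutely continuous in
$t$, locally uniformly in $x$. At $t=0$ the matrix $R$ is holomorphic, so $D=I$.

\emph{The $x$-equation.} The matrix $(D\Psi)_x(D\Psi)^{-1}=D_xD^{-1}+DUD^{-1}$
equals $G_{j,x}G_j^{-1}$ near $\lambda_j$, $j\in\cI$. It is therefore entire.
Expansion at $\infty$ and Liouville's theorem show that it has the form
$\left(\begin{smallmatrix}-b&1\\-\lambda+a&b\end{smallmatrix}\right)$, with $a$
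independent of $\lambda$. Hence $\widetilde\Psi=KD\Psi$ satisfies
$\widetilde\Psi_x=\widetilde U\widetilde\Psi$, where $\widetilde U$ is the matrix
$U$ of the real potential $\widetilde u=b_x-b^2-a$. Define formal series $f_\pm$
and $\widetilde w_\pm$ by
\begin{gather}\label{f}
KD\binom{1}{w_\pm}=f_\pm\binom{1}{\widetilde w_\pm},\qquad
f_\pm=D_{11}+D_{12}w_\pm=1\pm\frac{ib}{k}+O(k^{-2}).
\end{gather}
Since $(\partial_x-\widetilde U)KD=KD(\partial_x-U)$, we have
$\widetilde w_\pm=w_\pm+f_{\pm,x}/f_\pm$, and these series solve the Riccati
equation for $\widetilde u$. So they are the series \eqref{wpm} for
$\widetilde u$. The coefficient of $1/k$ gives $\widetilde u=u+2b_x$.

\emph{The $t$-equation.} The traceless matrix
\[
\widetilde V=\widetilde\Psi_t\widetilde\Psi^{-1}=(KD)_t(KD)^{-1}+KDV(KD)^{-1}
\]
is holomorphic for $\lambda\ne\lambda_j$ and has a pole at $\infty$. For
$j\in\cI$, use $\widetilde\Psi=KG_jS_j(C_j)$ together with \eqref{chain} and
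\eqref{conj}. This shows that $\widetilde V$ has at most a simple pole at
$\lambda_j$, with residue
\[
\varepsilon_jC_{j,t}\,P\cH_j(C_j)P^\top J,\qquad P=KG_j(\lambda_j).
\]
For $j\notin\cI$ the pole is also at most simple, with residue
$\varepsilon_jPH_jP^\top J$, where $P=KD(\lambda_j)$. In both cases the residue
is $\varepsilon_j\re(\widetilde\Phi_j\widetilde\Phi_j^*)J$. Also
$\widetilde\Phi_{j,x}=\widetilde U(\lambda_j)\widetilde\Phi_j$, which is
\eqref{sysb}.

Apply the identity $(\partial_t-\widetilde V)KD=KD(\partial_t-V)$ to
$(1,w_\pm)^\top$. By \eqref{formal} and \eqref{f}, the first component gives
\[
\widetilde V_{11}+\widetilde V_{12}\widetilde w_\pm
=\gamma_\pm+f_{\pm,t}/f_\pm=\pm4ik^{2n+1}+O(k^{-1}).
\]
Thus $\widetilde V_{12}=8ik^{2n+1}/(\widetilde w_+-\widetilde w_-)+O(k^{-2})$,
and the polynomial part of $\widetilde V_{12}$ is $B^{(n)}$ for the potential
$\widetilde u$. So $\widetilde V_{12}$ is the function \eqref{B} for
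$\widetilde u,\widetilde\phi_j$. The pair $\widetilde U,\widetilde V$ has zero
curvature, and \eqref{V} gives \eqref{sysa}. This proves (i) and (ii).

\emph{The lower bound.} Let $\widetilde c=\min(c,\lambda_1,\dots,\lambda_N)$. The
function $g=(DMD^\top)_{11}$ is Herglotz and is holomorphic on
$(-\infty,\widetilde c)$, so it is nondecreasing there. From $m_\pm\sim\pm ik$ and
$D=I+O(1/\lambda)$ we get $g\sim1/(2\sqrt{-\lambda})$ as $\lambda\to-\infty$.
Hence $g>0$ for all $\lambda<\widetilde c$ and all $(x,t)$. On the other hand,
\[
g=\frac{\widetilde\psi_+\widetilde\psi_-}{\psi_+\psi_{-,x}-\psi_{+,x}\psi_-},
\qquad \widetilde\psi_\pm=D_{11}\psi_\pm+D_{12}\psi_{\pm,x}.
\]
So for $\lambda<\widetilde c$ the function $\widetilde\psi_+$ is a real solution
without zeros of \eqref{schro} with potential $\widetilde u$. For
$\chi\in C_0^\infty(\R)$ it follows that
\[
\int\big(|\chi_x|^2-(\widetilde u+\lambda)|\chi|^2\big)dx
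=\int\widetilde\psi_+^2\,\big|(\chi/\widetilde\psi_+)_x\big|^2dx\ge0 .
\]
This proves (iii) with the constant $\widetilde c$.
\end{proof}

To pass from $N$ to $N+1$ sources as in \cite{LYZ06}, append any new real
$\lambda_{N+1}$ with $\phi_{N+1}=0$ and take $\cI=\{N+1\}$. The same
transformation removes the $j$-th source if $j\in\cI$ and $C_j=0$. The classical
Darboux matrices are rational in $\lambda$, whereas $D$ may have essential
singularities.

\subsection{All regular solutions of the KdVES}

We need uniqueness for the equation without sources in our class. This is only an
auxiliary step, and we claim no novelty for it.

\begin{lemma}\label{L:uniq}
A regular solution of $v_t=\mathcal K_n[v]$ is determined by its initial value.
\end{lemma}

\begin{proof}
Let $v^{(1)}$ and $v^{(2)}$ have the same initial value. Fix $(x,t)$ and put
$Z=\Psi^{(1)}(x,t)\Psi^{(2)}(x,t)^{-1}$. This matrix is entire of finite order,
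because $U$ and $V$ are polynomials in $\lambda$. Since
$\Psi^{(1)}(x,0)=\Psi^{(2)}(x,0)$, Proposition~\ref{P:weyl} gives
\[
Z_{11}+Z_{12}m^{(2)}_\pm=e^{(1)}_\pm/e^{(2)}_\pm,\qquad
e^{(l)}_\pm=\exp\int_0^t\big(V^{(l)}_{11}+V^{(l)}_{12}m^{(l)}_\pm\big)(x,t')\,dt' .
\]
By \eqref{formal}, $e^{(1)}_\pm/e^{(2)}_\pm=1+O(1/k)$ along each ray in the upper
$\lambda$-half-plane. So $Z_{12}\to0$ and $Z_{11}\to1$ along these rays and, by
reality, along their conjugates. The Phragm\'en--Lindel\"of theorem in narrow
sectors and Liouville's theorem give $Z_{11}=1$ and $Z_{12}=0$. The two wave
matrices thus have the same first row everywhere, and $v^{(1)}=v^{(2)}$.
\end{proof}

\begin{theorem}\label{T:main}
Fix $n$, $T$, the numbers $\lambda_j$, the signs $\varepsilon_j$ and an initial
value $u_0$.
\begin{itemize}
\item[\rm(a)] If \eqref{sys} has a regular solution on $\R\times[0,T]$ with initial
value $u_0$, then so does the equation $v_t=\mathcal K_n[v]$.
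\item[\rm(b)] Let $v$ be such a solution without sources. The transformation
\eqref{DT} of $v$, with $\cI=\{1,\dots,N\}$, is a bijection from $\mathcal C^N$
onto the set of all regular solutions of \eqref{sys} on $\R\times[0,T]$ with
initial value $u_0$.
\item[\rm(c)] Two of these solutions coincide if their intensities
$|\phi_j(0,t)|^2+|\phi_{j,x}(0,t)|^2$ agree for all $j$ and almost every $t$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Apply Proposition~\ref{P:DT} with $\cI=\{1,\dots,N\}$ and all $C_j=0$.

(b) Let a regular solution with initial value $u_0$ and wave matrix $\Psi$ be
given. By \eqref{Mevol}, Lemma~\ref{L:fact} applies to $M_0$,
$\Sigma=\{\lambda_j\}$ and $R=\Psi(0,t)$. For every $t$ it gives a matrix
$\hat S_j(t)$, holomorphic off $\lambda_j$ and equal to $I$ at $\infty$, such that
$P=\hat S_j\Psi(0,t)^{-1}$ is holomorphic at $\lambda_j$ and
$\hat S_jM_0\hat S_j^\top$ is Herglotz. This matrix is absolutely continuous in
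$t$, and $\hat S_j(0)=I$.

The matrix $\hat S_{j,t}\hat S_j^{-1}$ is holomorphic off $\lambda_j$ and vanishes
at $\infty$. Near $\lambda_j$ it equals $P_tP^{-1}+PVP^{-1}$. By Liouville's
theorem and \eqref{conj},
\begin{gather}\label{extract}
\hat S_{j,t}=\frac{\varepsilon_j\hat H_jJ}{\lambda-\lambda_j}\,\hat S_j,\qquad
\hat H_j=P(\lambda_j)H_j(0,t)P(\lambda_j)^\top\ge0 .
\end{gather}
Lemma~\ref{L:chain}(b) gives $\hat S_j(t)=S_j(C_j(t))$ with $C_j\in\mathcal C$.
Since $\Psi(x,t)\Psi(0,t)^{-1}$ is entire, we conclude that
\begin{gather}\label{star}
\Psi(x,t)\,S_j(C_j(t))^{-1}\quad\text{is holomorphic at }\lambda_j
\text{ for all }x,\ t,\ j .
\end{gather}

Now remove the sources as in (a). By Lemma~\ref{L:uniq} the result is $v$, so
$\Psi_v=KD\Psi$ for the corresponding $K$ and $D$. Put $D'=KD^{-1}K^{-1}$. Then
$D'(\infty)=I$ and $D'\Psi_v=K\Psi$. By \eqref{star}, $D'$ is the solution of
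\eqref{RP} for $v$ and $C_1,\dots,C_N$. Since $D'_{12}=-D_{12}$, its triangular
factor is $K'=K^{-1}$. The transformed wave matrix is therefore
$K'D'\Psi_v=\Psi$. This proves surjectivity.

The transform of $v$ by any $(C_1,\dots,C_N)$ satisfies \eqref{star}. By
uniqueness in Lemma~\ref{L:fact}, it determines the matrices $S_j(C_j(t))$. Put
$X_j(s)=\int_0^s\cH_j$. Then
$S_j(s)=I+\varepsilon_jX_j(s)J/\lambda+O(\lambda^{-2})$ and $\tr X_j(s)=s$. So the
solution determines each $C_j$, which proves injectivity.

(c) Solve \eqref{RP} for $v$ at $x=0$, with a vector $s\in[0,\infty)^N$ in place
of $C(t)$. Put $P_j(t,s)=KG_j(\lambda_j)$. The matrix $Q_j=P_j^\top P_j$ is
positive definite, and it is locally Lipschitz in $(t,s)$ by
Lemma~\ref{L:fact}. By \eqref{DT}, the $j$-th intensity is
$\tr\big(Q_j(t,C)\,\partial_tX_j(C_j)\big)$.

Suppose that $C$ and $C'$ give the same intensities. Write $Q_j=Q_j(t,C(t))$,
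$Q_j'=Q_j(t,C'(t))$ and $\Delta_j=X_j(C_j)-X_j(C_j')$. Subtracting and integrating
by parts, we get
\[
\tr(Q_j'\Delta_j)(t)=\int_0^t\tr\Big((\partial_tQ'_j)\Delta_j
-(Q_j-Q_j')\,\partial_tX_j(C_j)\Big)dt' .
\]
The matrix $\Delta_j$ is semidefinite with trace $C_j-C_j'$. So the modulus of the
left side is at least a positive constant times $|C_j-C_j'|$. The integrand is
bounded by an integrable function times $|C-C'|$. Gronwall's inequality gives
$C=C'$.
\end{proof}

For $n=1$ and real Schwartz or smooth periodic $u_0$, the solution $v$ exists and
is bounded on every strip $\R\times[0,T]$ \cite{BS75}. For $n=0$ it is
$u_0(x+4t)$, for any smooth real $u_0$ with a semibounded operator. In these cases
the solutions in (b) exist for all $t\ge0$, whatever the numbers $\lambda_j$ and
the nondecreasing, locally absolutely continuous functions $C_j$ with $C_j(0)=0$.

Regular solutions also obey a radiation condition, although none was imposed. The
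proof rescales a canonical system, a method used for spectral asymptotics in
\cite{EKT18}.

\begin{proposition}\label{P:rad}
Let a regular solution be given. For almost every $t$ with
$\phi_j(\cdot,t)\not\equiv0$, the limits $m_\pm(0,t,\lambda_j+i0)$ exist on the
Riemann sphere. They are complex conjugate, and one of them is
$\phi_{j,x}(0,t)/\phi_j(0,t)$. Thus $L(t)$ is reflectionless at $\lambda_j$.
\end{proposition}

\begin{proof}
Let $t\in(0,T)$ be a Lebesgue point of $H_j(0,\cdot)$ with $H=H_j(0,t)\ne0$. Put
$\lambda=\lambda_j+i\delta$ and let $\delta\downarrow0$. As a function of
$\tau\in\R$, the matrix $\delta\,V(0,t+\delta\tau,\lambda)$ tends to
$-i\varepsilon_jHJ$ in $L^1_{\rm loc}$. Hence
\[
\Psi(0,t+\delta\tau,\lambda)\Psi(0,t,\lambda)^{-1}\to e^{-i\varepsilon_j\tau HJ}.
\]
Let $y_\pm$ be limit points of the unit vectors along
$(1,m_\pm(0,t,\lambda))^\top$. By Proposition~\ref{P:weyl},
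$\pm[e^{-i\tau HJ}y_\pm]\ge0$ for all real $\tau$. Real matrices of determinant
one preserve $[\,\cdot\,]$. By \eqref{conj} we may therefore assume that $H=dI$ or
$H=\operatorname{diag}(d,0)$, with $d>0$.

In the first case $\Phi_j$ is proportional to $(1,i)^\top$ or $(1,-i)^\top$. For
$y=\alpha(1,i)^\top+\beta(1,-i)^\top$ we have
$[e^{-i\tau HJ}y]=|\alpha|^2e^{-2d\tau}-|\beta|^2e^{2d\tau}$. So $y_\pm$ is
proportional to $(1,\pm i)^\top$. In the second case $\Phi_j$ is proportional to
$(1,0)^\top$, and $[e^{-i\tau HJ}y]=[y]-d\tau|y_2|^2$. So both $y_\pm$ are
proportional to $(1,0)^\top$.
\end{proof}

\subsection{Special solutions}

\subsubsection{Soliton solution}

Take $n=N=\varepsilon_1=1$, $u_0=0$ and $\lambda_1=-\kappa^2$ with $\kappa>0$. Let
$\sigma\in\mathcal C$, let $p(t)$ be the fractional part of $\sigma(t)$, and put
\begin{gather}\label{sol}
\tau=(1-p)e^{\kappa x-4\kappa^3t}+p\,e^{-\kappa x+4\kappa^3t},\qquad
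u=\frac{8\kappa^2p(1-p)}{\tau^2},\qquad
\phi_1=\frac{\sqrt{2\kappa\sigma_t}}{\tau}.
\end{gather}
Here $u=2(\ln\tau)_{xx}$ solves the KdV equation for constant $p$, the function
$1/\tau$ solves \eqref{sysb}, and $(\ln\tau)_{xp}=-2\kappa/\tau^2$. Also $u$
vanishes at $p=0$ and at $p=1$. So \eqref{sol} is a regular solution. While
$\sigma$ lies between two integers, it is the known soliton of
\cite{Mel88,LYZ06}. Each time $\sigma$ passes an integer, one soliton disappears
at $+\infty$ and another is created at $-\infty$ (compare \cite{Mel90,GT08}).

The intensity is $\sigma_t$ times a smooth positive function of
$(t,p)\in[0,T]\times[0,1]$. Solving for $\sigma$ between consecutive integers, we
obtain every nonnegative integrable intensity. By Theorem~\ref{T:main}(c),
\emph{\eqref{sol} lists all regular solutions with zero initial value}.

If instead $\lambda_1\ge0$, the solutions $u=0$,
$\phi_1=a(t)e^{i\sqrt{\lambda_1}x}$ already have every intensity. So in this case
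the only regular potential with zero initial value is $u=0$.

\subsubsection{Real sources}

A source can be chosen real exactly when $\det H_j=0$ almost everywhere. By
\eqref{DT} and Theorem~\ref{T:main}, the regular solutions with real sources are
exactly those for which
\[
\det\cH_j=0\quad\text{almost everywhere on }(0,C_j(T)),\qquad j=1,\dots,N .
\]
A Hamiltonian whose spectral measure has semibounded support has zero determinant
\cite{Win98}. So the condition holds for all $C_j$ if the Weyl function that
defines $\cH_j$ has no spectrum in one of the intervals
$(\lambda_j-\delta,\lambda_j)$, $(\lambda_j,\lambda_j+\delta)$, for some
$\delta>0$. This covers points of gaps, isolated eigenvalues and gap edges.

\subsubsection{Positon solution}

Positons have a real source with $\lambda_j>0$. If $u(\cdot,t)$ is integrable on a
half-line, the Jost solution shows that the corresponding Weyl function has a
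nonreal limit at $\lambda_j$. By Proposition~\ref{P:rad}, in a regular solution a
real source then vanishes for almost all such $t$.

For many initial values we can find the regular solutions that take the place of
positons. Let $\varepsilon_1=1$. Suppose that $m_+^0$ continues from the upper
half-plane to a function $m$ holomorphic at $\lambda_1$, with
$\im m(\lambda_1)>0$. This holds if $\lambda_1>0$ and $u_0$ decays exponentially
at $+\infty$. It also holds if $u_0$ is periodic and its Floquet multipliers at
$\lambda_1$ are not real. Put $m^\#(\lambda)=\overline{m(\bar\lambda)}$,
$z=1/(\lambda_1-\lambda)$ and, for $\sigma\ge0$,
\[
R(\sigma)=\begin{pmatrix}1&1\\m&m^\#\end{pmatrix}
\begin{pmatrix}e^{i\sigma z}&0\\0&e^{-i\sigma z}\end{pmatrix}
\begin{pmatrix}1&1\\m&m^\#\end{pmatrix}^{-1}.
\]
This matrix is real. With $y=(1,m)^\top$ and $y^\#=(1,m^\#)^\top$, we have in a
small upper half-disc about $\lambda_1$
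\begin{gather}\label{inner}
RM_0R^\top=M\big[y,\ y^\#+re^{2i\sigma z}y\big],\qquad
r=\frac{m_-^0-m^\#}{m-m_-^0}.
\end{gather}
The reflection coefficient $r$ is bounded there, because $\im(m-m_-^0)\ge\im m$.
Also $|e^{2i\sigma z}|\le1$. So \eqref{inner} is bounded. Its boundary values have
nonnegative imaginary part, because $R$ is real on the real axis. By Cauchy's
formula in the two half-discs, it is positive at $\lambda_1$.

Lemma~\ref{L:fact} now gives a matrix $\hat S(\sigma)$ with $\hat SR^{-1}$
holomorphic at $\lambda_1$. The matrix $R_\sigma R^{-1}$ has a simple pole with
residue $HJ$, where $H>0$ and $\det H=1$. Indeed, $H=I$ if $m(\lambda_1)=i$, and
the general case follows from \eqref{conj}. As in \eqref{extract}, $\hat S$ solves
a canonical system with $\hat H>0$ and $\det\hat H=1$, so $\tr\hat H\ge2$. By
Lemma~\ref{L:chain}(b), $\hat S(\sigma)=S_1(s(\sigma))$, where $s$ is a smooth
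increasing bijection of $[0,\infty)$.

Thus $S_1$ may be replaced in \eqref{RP} by the explicit matrix $R(\sigma(t))$.
By \eqref{inner}, the source multiplies the reflection coefficient by the
singular inner function $\exp\big(2i\sigma(t)/(\lambda_1-\lambda)\big)$. Moreover
$\det\cH_1>0$ almost everywhere. Hence, \emph{for these initial values, a real
source at $\lambda_1$ vanishes in every regular solution}, while a complex source
can be added with any $C_1\in\mathcal C$.

\subsubsection{Complexiton solution}

Complexitons \cite{Ma05} solve the system of \cite{LYZ06}, with sources $\phi_j^2$,
for nonreal $\lambda_j$. Suppose that a solution of this system satisfies
(i)--(iii). The proof of $E=0$ in Proposition~\ref{P:weyl} does not use reality of
$\lambda_j$ or of the sources. The functions $m_\pm$ are holomorphic at a nonreal
$\lambda_j$. Taking the residue of $E$ there gives, at $x=0$,
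\[
\int_0^t\big(\phi_{j,x}-m_\pm(\lambda_j)\phi_j\big)^2dt'=0\qquad\text{for all }t .
\]
Since $m_+(\lambda_j)\ne m_-(\lambda_j)$, we get $\phi_j=0$ for almost every $t$.
So a regular solution has no sources at nonreal eigenvalues, and nothing was lost
by taking the $\lambda_j$ real.

\section{Conclusion}

The initial potential determines one canonical system for each source of the
KdVES. Dressing by the transfer matrices of these systems is a Darboux
transformation which adds or removes sources at any real eigenvalues and
preserves regularity. Applied to the solution without sources, it gives every
regular solution with the same initial value exactly once. As consequences, the
intensities of the sources at one point determine the solution, and the
Schr\"odinger operator is reflectionless at the eigenvalue of each active source
for almost every time. The same results give obstructions to regular positons
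and exclude regular solutions with sources at nonreal eigenvalues.

The classification assumes that each source has a fixed sign and that $L(t)$ is
uniformly semibounded. For general data we obtain sources that are square
integrable in $t$, and we do not assert that $u$ stays bounded in $x$. Further
regularity in $t$, and sources of indefinite sign, remain to be studied.

\begin{thebibliography}{99}\small

\bibitem{Mel88} Mel'nikov V.K., Integration method of the Korteweg--de Vries
equation with a self-consistent source, {\it Phys. Lett. A} {\bf133} (1988),
493--496.

\bibitem{Mel90} Mel'nikov V.K., Creation and annihilation of solitons in the system
described by the Korteweg--de Vries equation with a self-consistent source,
{\it Inverse Problems} {\bf6} (1990), 809--823.

\bibitem{LL90} Leon J., Latifi A., Solution of an initial-boundary value problem
for coupled nonlinear waves, {\it J. Phys. A} {\bf23} (1990), 1385--1403.

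\bibitem{LZM01} Lin R.L., Zeng Y.B., Ma W.X., Solving the KdV hierarchy with
self-consistent sources by inverse scattering method, {\it Physica A} {\bf291}
(2001), 287--298.

\bibitem{KY10} Khasanov A.B., Yakhshimuratov A.B., The Korteweg--de Vries equation
with a self-consistent source in the class of periodic functions,
{\it Theoret. and Math. Phys.} {\bf164} (2010), 1008--1015.

\bibitem{GT08} Grinevich P.G., Taimanov I.A., Spectral conservation laws for
periodic nonlinear equations of the Melnikov type, arXiv:0801.4143.

\bibitem{ZMS01} Zeng Y.B., Ma W.X., Shao Y.J., Two binary Darboux transformations
for the KdV hierarchy with self-consistent sources, {\it J. Math. Phys.} {\bf42}
(2001), 2113--2128.

\bibitem{ZSX03} Zeng Y.B., Shao Y.J., Xue W.M., Negaton and positon solutions of
the soliton equation with self-consistent sources, {\it J. Phys. A} {\bf36}
(2003), nlin/0304030.

\bibitem{LYZ06} Lin R.L., Yao H.S., Zeng Y.B., Restricted flows and the soliton
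equation with self-consistent sources, {\it SIGMA} {\bf2} (2006), 096,
nlin/0701003.

\bibitem{Ma05} Ma W.X., Complexiton solutions of the Korteweg--de Vries equation
with self-consistent sources, {\it Chaos Solitons Fractals} {\bf26} (2005),
1453--1458.

\bibitem{CDM16} Chvartatskyi O., Dimakis A., M\"uller-Hoissen F., Self-consistent
sources for integrable equations via deformations of binary Darboux
transformations, {\it Lett. Math. Phys.} {\bf106} (2016), 1139--1179.

\bibitem{ZS79} Zakharov V.E., Shabat A.B., Integration of nonlinear equations of
mathematical physics by the method of inverse scattering.~II,
{\it Funct. Anal. Appl.} {\bf13} (1979), 166--174.

\bibitem{EGT09} Egorova I., Grunert K., Teschl G., On the Cauchy problem for the
Korteweg--de Vries equation with steplike finite-gap initial data~I.
Schwartz-type perturbations, arXiv:0812.4003.

\bibitem{Sakh12} Sakhnovich A., KdV equation in the quarter-plane: evolution of the
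Weyl functions and unbounded solutions, arXiv:1107.1982.

\bibitem{Rem19} Remling C., Toda maps, cocycles, and canonical systems,
arXiv:1712.00503.

\bibitem{Kot23} Kotani S., Construction of KdV flow: a unified approach,
{\it Peking Math. J.} {\bf6} (2023), arXiv:2107.05428.

\bibitem{KKZ26} Kong X., Kotani S., Zhang S., Global flows for the KdV hierarchy
with initial conditions having no restriction on Schr\"odinger spectra,
arXiv:2611.29422.

\bibitem{Ryb21} Rybkin A., Norming constants of embedded bound states and bounded
positon solutions of the Korteweg--de Vries equation, arXiv:2112.08574.

\bibitem{Ryb22} Rybkin A., A continuous analog of the binary Darboux transformation
for the Korteweg--de Vries equation, arXiv:2208.00572.

\bibitem{Har48} Hartman P., Differential equations with non-oscillatory
eigenfunctions, {\it Duke Math. J.} {\bf15} (1948), 697--709.

\bibitem{Tes14} Teschl G., Mathematical methods in quantum mechanics, 2nd ed.,
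Amer. Math. Soc., Providence, 2014.

\bibitem{CG01} Clark S., Gesztesy F., Weyl--Titchmarsh $M$-function asymptotics for
matrix-valued Schr\"odinger operators, {\it Proc. London Math. Soc.} {\bf82}
(2001), 701--724.

\bibitem{Sim99} Simon B., A new approach to inverse spectral theory,~I. Fundamental
formalism, {\it Ann. of Math.} {\bf150} (1999), 1029--1057.

\bibitem{dB68} de Branges L., Hilbert spaces of entire functions, Prentice-Hall,
Englewood Cliffs, 1968.

\bibitem{Rem18} Remling C., Spectral theory of canonical systems, De Gruyter,
Berlin, 2018.

\bibitem{CG81} Clancey K., Gohberg I., Factorization of matrix functions and
singular integral operators, Birkh\"auser, Basel, 1981.

\bibitem{BS75} Bona J.L., Smith R., The initial-value problem for the
Korteweg--de Vries equation, {\it Philos. Trans. Roy. Soc. London Ser. A} {\bf278}
(1975), 555--601.

\bibitem{EKT18} Eckhardt J., Kostenko A., Teschl G., Spectral asymptotics for
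canonical systems, {\it J. Reine Angew. Math.} {\bf736} (2018), 285--315.

\bibitem{Win98} Winkler H., Canonical systems with a semibounded spectrum,
{\it Oper. Theory Adv. Appl.} {\bf106} (1998), 397--417.

\end{thebibliography}
\end{document}
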